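\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier series in weighted Lorentz spaces: a short proof]{A short proof of the weight characterization for Fourier series in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For $0<p\le2\le q<\infty$, Rastegari and Sinnamon determined the weights for which the Fourier coefficient map is bounded from the Lorentz space $\Gamma_p(w)$ to $\Gamma_q(u)$ or to $\Lambda_q(u)$. A short, self-contained proof of their theorem is given, with better constants. The proof also reduces their condition to an explicit supremum over two real parameters. An application is made to Fourier coefficients of functions in $L\log L$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathbb T$ be the circle, identified with $[0,1)$, and let
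\[
\hat f(n)=\int_0^1 e^{-2\pi int}f(t)\,dt,\quad n\in\mathbb Z,
\]
be the Fourier coefficients of $f\in L^1(\mathbb T)$. This paper concerns the weights $u$ and $w$ for which
\begin{equation}\label{GG}
\|\hat f\|_{\Gamma_q(u)}\le C\|f\|_{\Gamma_p(w)},\quad f\in L^1(\mathbb T),
\end{equation}
and those for which the formally weaker inequality
\begin{equation}\label{GL}
\|\hat f\|_{\Lambda_q(u)}\le C\|f\|_{\Gamma_p(w)},\quad f\in L^1(\mathbb T),
\end{equation}
is valid. The spaces are defined in Section \ref{LS}.

Inequalities of this kind go back to the rearrangement estimate of Jodeit and Torchinsky \cite{JT} and to work of Benedetto and Heinig \cite{BH}. For the Fourier transform on $\mathbb R^n$, Sinnamon characterized the weights when $0<p\le2=q$ in \cite{S1} and continued the study in \cite{S2}. On the circle, Rastegari and Sinnamon \cite[Theorems 4.5--4.7]{RS} proved that, for $0<p\le2\le q<\infty$, each of (\ref{GG}) and (\ref{GL}) is equivalent to the finiteness of the quantity $C_\omega$ in (\ref{Comega}) below, and that the best constant in (\ref{GG}) satisfies $\sqrt{C_\omega}/549\le C\le4\sqrt{C_\omega}$. More recently, Kerman, Rawat and Singh \cite{KRS} treated target spaces that interpolate between $L^2$ and $L^\infty$. Saucedo and Tikhonov \cite{ST} showed, for a wide class of spaces, that a Fourier inequality implies the same inequality for all operators of type $(1,\infty)$ and $(2,2)$. Their argument uses Maurey factorization and Grothendieck's inequality.

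The proof in \cite{RS} has three substantial parts: an approximation theorem for cones of quasi-concave functions; a description of $C_\omega$ by averaging operators, drawn from the theory of the level function; and, for each averaging operator, a test function assembled from a possibly infinite family of modulated pieces. The proof given here needs none of them. It works with the explicit quantity
\begin{equation}\label{B}
B=\sup_{1<1/x<y}\Big(\frac xy\Big)^{1/2}\bigg(\int_0^yu(t)\,dt\bigg)^{1/q}\bigg(\int_0^\infty\min(1,x/t)^pw(t)\,dt\bigg)^{-1/p}
\end{equation}
and shows that
\[
B/\pi\le C\le\sqrt{10}\,B\quad\text{and}\quad B^2\le C_\omega\le3B^2.
\]
When $q=2$, $B$ is the constant $C_{xy}$ of \cite[Theorem 4.6]{RS}. For $q>2$ we have not found this characterization in the literature.

Section \ref{CF} contains three short lemmas. An exact layer-cake formula for $(f^{**})^2$ replaces the approximation theorem, and an infimum of affine functions replaces the level function. In Section \ref{NC} the necessity of $B<\infty$ is read off from a single Rudin--Shapiro step function. Sufficiency and the comparison with $C_\omega$ are proved in Section \ref{MR}, and Theorem \ref{main} collects the results. Section \ref{App} treats $L\log L$.

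Throughout, $u$ and $w$ are non-negative measurable functions on $(0,\infty)$, ``decreasing'' means non-increasing, $|E|$ is the Lebesgue measure of $E$, and $\|h\|_{r,w}=(\int_0^\infty|h|^rw)^{1/r}$. Minkowski's integral inequality is used in both directions: for a jointly measurable family $h_\lambda\ge0$,
\[
\bigg\|\int_0^\infty h_\lambda\,d\lambda\bigg\|_{r,w}\le\int_0^\infty\|h_\lambda\|_{r,w}\,d\lambda\quad\text{if }r\ge1,
\]
and the reverse inequality holds if $0<r\le1$.

\subsection{Lorentz Spaces}\label{LS}
For a function $f$ on a $\sigma$-finite measure space, $f^*$ is the decreasing rearrangement of $|f|$ and $f^{**}(t)=\frac1t\int_0^tf^*$. The integers carry counting measure. We use the standard facts $f^*\le f^{**}$ and $(f+g)^{**}\le f^{**}+g^{**}$, and Hardy's inequality $\|f^{**}\|_2\le2\|f\|_2$; see \cite{BS}. Set
\[
\|f\|_{\Lambda_p(w)}=\|f^*\|_{p,w},\quad
\|f\|_{\Gamma_p(w)}=\|f^{**}\|_{p,w},\quad
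\|f\|_{\Theta_p(w)}=\sup_{h^{**}\le f^{**}}\|h^*\|_{p,w},
\]
where $h$ ranges over measurable functions on $(0,\infty)$. With $\omega_z(t)=\min(z^{-2},t^{-2})$ and $v(t)=t^{p-2}w(1/t)$, the constant of \cite{RS} is
\begin{equation}\label{Comega}
C_\omega=\sup_{z>1}\frac{\|\omega_z\|_{\Theta_{q/2}(u)}}{\|\omega_z\|_{p/2,v}}.
\end{equation}

It is convenient to write
\[
U(y)=\int_0^yu(t)\,dt,\qquad
\varphi(x)=\|\chi_{(0,x)}\|_{\Gamma_p(w)}=\bigg(\int_0^\infty\min(1,x/t)^pw(t)\,dt\bigg)^{1/p},
\]
so that
\[
B=\sup_{1<1/x<y}\frac{(x/y)^{1/2}U(y)^{1/q}}{\varphi(x)}.
\]
If $\varphi(1)=0$ then $w=0$ almost everywhere. If $\varphi(1)=\infty$ then $\Gamma_p(w)=\{0\}$, since $f^{**}(t)\ge f^{**}(1)\min(1,1/t)$. We set these two trivial cases aside. Then $0<\varphi(x)<\infty$ for $0<x\le1$, because $x\varphi(1)\le\varphi(x)\le\varphi(1)$.

\section{Concave Functions}\label{CF}

The first lemma handles the domain space. It comes from slicing the decreasing function $f^*f^{**}$, rather than $f^*$, into horizontal layers. The monotonicity of such products is also exploited in \cite[Section 2]{RS2}, and the reverse Minkowski inequality plays the same role here as in \cite[Lemma 2.2]{RS}.

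\begin{lem}\label{layer} Let $f$ be integrable on a probability space. Put $F(x)=\int_0^xf^*$ and
\[
m(\lambda)=|\{t>0:f^*(t)f^{**}(t)>\lambda\}|,\quad\lambda>0.
\]
Then $0\le m\le1$ and, for $x>0$,
\begin{equation}\label{L1}
\frac{F(x)^2}x+\int_x^\infty(f^*)^2\le\int_0^\infty\min\big(m(\lambda)^2/x,\,m(\lambda)\big)\,d\lambda.
\end{equation}
Moreover, if $0<p\le2$ then
\begin{equation}\label{L2}
\int_0^\infty\varphi(m(\lambda))^2\,d\lambda\le\|f\|_{\Gamma_p(w)}^2.
\end{equation}
\end{lem}
\begin{proof} The function $f^*f^{**}$ is decreasing and vanishes on $[1,\infty)$. Hence $m\le1$ and $f^*f^{**}=\int_0^\infty\chi_{(0,m(\lambda))}\,d\lambda$ almost everywhere. Since $F^2$ is absolutely continuous with derivative $2tf^*(t)f^{**}(t)$, Tonelli's theorem gives
\begin{equation}\label{cake}
F(x)^2=\int_0^x2tf^*(t)f^{**}(t)\,dt=\int_0^\infty\min(x,m(\lambda))^2\,d\lambda.
\end{equation}
Similarly,
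\[
\int_x^\infty(f^*)^2\le\int_x^\infty f^*f^{**}=\int_0^\infty(m(\lambda)-x)_+\,d\lambda.
\]
As $\min(x,m)^2/x+(m-x)_+=\min(m^2/x,m)$, this proves (\ref{L1}).

Dividing (\ref{cake}) by $x^2$ shows that $(f^{**})^2=\int_0^\infty h_\lambda\,d\lambda$, where $h_\lambda(x)=\min(1,m(\lambda)/x)^2$. We have $\|h_\lambda\|_{p/2,w}=\varphi(m(\lambda))^2$, so (\ref{L2}) is Minkowski's inequality with exponent $p/2\le1$.
\end{proof}

A non-negative concave function $\Phi$ on $(0,\infty)$ is continuous and non-decreasing. We always extend it by $\Phi(0)=0$ and $\Phi(\infty)=\lim_{y\to\infty}\Phi(y)$, and we read $m^2\Phi(1/m)$ as $0$ when $m=0$. The next lemma is a form of Hardy's lemma \cite[Chapter 2]{BS}.

\begin{lem}\label{concave} Let $n:(0,\infty)\to[0,\infty]$ and $m:(0,\infty)\to[0,1]$ be measurable and let $0\le D<\infty$. If
\begin{equation}\label{Phi}
\int_0^\infty\Phi(n(s))\,ds\le D\int_0^\infty m(\lambda)^2\,\Phi(1/m(\lambda))\,d\lambda
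\end{equation}
holds for each of the functions $\Phi(y)=\min(y,t)$, $t>0$, then it holds for every non-negative concave $\Phi$.
\end{lem}
\begin{proof} Let $\Phi_k$ agree with $\Phi$ at the points $j2^{-k}$, $0\le j\le k2^k$, be linear between them, and be constant on $[k,\infty]$. Its slopes are non-negative and decreasing, so it is a finite non-negative combination of the functions $\min(y,j2^{-k})$, $j\ge1$. Thus (\ref{Phi}) holds for $\Phi_k$. Since $\Phi_k\le\Phi$ and $\Phi_k\to\Phi$ on $[0,\infty]$, Fatou's lemma finishes the proof.
\end{proof}

We will apply this to
\begin{equation}\label{Psi}
\Psi(y)=\inf_{0<x\le1}\frac{\varphi(x)^2}{x^2}(1+xy),\quad 0<y<\infty,
\end{equation}
which is concave because it is an infimum of affine functions. The last lemma handles the target space, by the usual argument for embeddings between $\Lambda$-spaces.

\begin{lem}\label{target} Suppose $2\le q<\infty$ and $B<\infty$. If $g\ge0$ is decreasing on $(0,\infty)$ and $n(s)=|\{g>s\}|$, then
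\[
\|g\|_{q/2,u}\le B^2\int_0^\infty\Psi(n(s))\,ds.
\]
\end{lem}
\begin{proof} Let $0<x<1$ and $0<y<\infty$. Using the definition of $B$ with $y+1/x$ in place of $y$, we get
\[
U(y)^{2/q}\le U(y+1/x)^{2/q}\le B^2\frac{\varphi(x)^2}{x^2}(1+xy).
\]
Since $\varphi(x)\le\varphi(1)$, letting $x\to1$ extends the resulting bound for $U(y)^{2/q}$ to $x=1$. Therefore $U^{2/q}\le B^2\Psi$ on $(0,\infty)$, and hence on $[0,\infty]$. Now $g=\int_0^\infty\chi_{(0,n(s))}\,ds$ almost everywhere, so Minkowski's inequality with exponent $q/2\ge1$ gives
\[
\|g\|_{q/2,u}\le\int_0^\infty U(n(s))^{2/q}\,ds\le B^2\int_0^\infty\Psi(n(s))\,ds.\qedhere
\]
\end{proof}

\section{Necessary Conditions}\label{NC}

To detect $B$ it is enough to have a function of modulus $\chi_{[0,x)}$ with at least $y$ Fourier coefficients of size about $\sqrt{x/y}$. Functions of this kind are built by modulation in \cite[Lemma 3.3]{RS}, as one stage of the larger construction there. The classical recursion of Golay, Shapiro and Rudin \cite{G,Sh,R} produces one directly.

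\begin{lem}\label{test} If $1<1/x<y$, there is an $f\in L^1(\mathbb T)$ such that
\[
|f|=\chi_{[0,x)}\quad\text{and}\quad\hat f^*(t)\ge\frac1\pi\Big(\frac xy\Big)^{1/2}\text{ for }0<t\le y.
\]
\end{lem}
\begin{proof} Choose the positive integer $k$ with $2xy\le2^k<4xy$ and put $\delta=2^{-k}x$, so that $1/(4y)<\delta\le1/(2y)$. Let $f_0=g_0=\chi_{[0,\delta)}$ and, for $0\le j<k$, let
\[
f_{j+1}(t)=f_j(t)+g_j(t-2^j\delta),\qquad g_{j+1}(t)=f_j(t)-g_j(t-2^j\delta).
\]
By induction, $|f_j|=|g_j|=\chi_{[0,2^j\delta)}$. In particular, $|f_k|=|g_k|=\chi_{[0,x)}$.

Translation does not change the modulus of a Fourier coefficient, so the parallelogram law gives $|\hat f_{j+1}|^2+|\hat g_{j+1}|^2=2(|\hat f_j|^2+|\hat g_j|^2)$. Thus
\[
|\hat f_k(n)|^2+|\hat g_k(n)|^2=2^{k+1}|\hat f_0(n)|^2,\quad n\in\mathbb Z.
\]
If $0<|n|\le y$ then $|n|\delta\le1/2$, so $|\hat f_0(n)|=|\sin(\pi n\delta)/(\pi n)|\ge2\delta/\pi$. Also $\hat f_0(0)=\delta\ge2\delta/\pi$. For each of the $2\lfloor y\rfloor+1$ integers $n$ with $|n|\le y$ we therefore have
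\[
\max\big(|\hat f_k(n)|^2,|\hat g_k(n)|^2\big)\ge2^k\frac{4\delta^2}{\pi^2}=\frac{4x\delta}{\pi^2}>\frac x{\pi^2y}.
\]
One of $f_k$ and $g_k$ attains the maximum for at least $\lfloor y\rfloor+1>y$ of these integers. Take $f$ to be that function.
\end{proof}

\begin{thm}\label{nec} Let $0<p,q<\infty$. If (\ref{GL}) holds with constant $C$, then $B\le\pi C$.
\end{thm}
\begin{proof} For $1<1/x<y$, the function $f$ of Lemma \ref{test} satisfies
\[
\frac1\pi\Big(\frac xy\Big)^{1/2}U(y)^{1/q}\le\|\hat f\|_{\Lambda_q(u)}\le C\|f\|_{\Gamma_p(w)}=C\varphi(x).\qedhere
\]
\end{proof}

\section{Main Results}\label{MR}

As in \cite{RS}, sufficiency is proved for a whole class of operators. Let $\mathcal T$ consist of the sublinear operators $T$, taking integrable functions on some probability space $(X,\mu)$ to measurable functions on some $\sigma$-finite measure space, for which there are finite constants $M_1$ and $M_2$ with
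\[
\|Tf\|_\infty\le M_1\|f\|_1\quad\text{and}\quad\|Tf\|_2\le M_2\|f\|_2.
\]
Put $D=M_1^2+4M_2^2$. By Parseval's identity, the Fourier coefficient map is in $\mathcal T$ with $M_1=M_2=1$ and $D=5$.

The following is a version of the Jodeit--Torchinsky estimate \cite{JT}, proved by the usual truncation.

\begin{prop}\label{JT} Let $T\in\mathcal T$ and $f\in L^1_\mu$, and let $m$ be as in Lemma \ref{layer}. Then
\[
\int_0^t(Tf)^{**}(s)^2\,ds\le D\int_0^\infty\min\big(t\,m(\lambda)^2,\,m(\lambda)\big)\,d\lambda,\quad t>0.
\]
\end{prop}
\begin{proof} Let $x=1/t$ and $c=f^*(x)$. Write $f=f_1+f_2$ with $f_2=\min(|f|,c)\operatorname{sgn}f$. Then $f_1^*=(f^*-c)_+$ and $f_2^*=\min(f^*,c)$, so
\[
\|f_1\|_1=F(x)-cx\quad\text{and}\quad\|f_2\|_2^2=c^2x+\int_x^\infty(f^*)^2.
\]
Since $0\le cx\le F(x)$, we have $(F(x)-cx)^2+(cx)^2\le F(x)^2$, and hence
\[
t\|f_1\|_1^2+\|f_2\|_2^2\le\frac{F(x)^2}x+\int_x^\infty(f^*)^2.
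\]
Also, $(Tf)^{**}\le M_1\|f_1\|_1+(Tf_2)^{**}$. The triangle inequality in $L^2(0,t)$, Hardy's inequality and the Cauchy--Schwarz inequality give
\[
\int_0^t(Tf)^{**}(s)^2\,ds\le\big(M_1t^{1/2}\|f_1\|_1+2M_2\|f_2\|_2\big)^2\le D\big(t\|f_1\|_1^2+\|f_2\|_2^2\big).
\]
Now apply (\ref{L1}).
\end{proof}

\begin{prop}\label{suff} Suppose $0<p\le2\le q<\infty$ and $B<\infty$. For each $T\in\mathcal T$,
\[
\|Tf\|_{\Gamma_q(u)}\le\sqrt{2D}\,B\,\|f\|_{\Gamma_p(w)},\quad f\in L^1_\mu.
\]
\end{prop}
\begin{proof} Let $g=((Tf)^{**})^2$ and $n(s)=|\{g>s\}|$, and let $m$ be as in Lemma \ref{layer}. Since $g$ is decreasing, $\int_0^tg=\int_0^\infty\min(n(s),t)\,ds$. So Proposition \ref{JT} says exactly that (\ref{Phi}) holds for $\Phi(y)=\min(y,t)$. By Lemma \ref{concave}, it holds for $\Phi=\Psi$.

For $0<m\le1$, the choice $x=m$ in (\ref{Psi}) gives $m^2\Psi(1/m)\le2\varphi(m)^2$. Using Lemma \ref{target}, then (\ref{Phi}), then this bound, and finally (\ref{L2}), we obtain
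\begin{align*}
\|Tf\|_{\Gamma_q(u)}^2=\|g\|_{q/2,u}
&\le B^2\int_0^\infty\Psi(n(s))\,ds\\
&\le DB^2\int_0^\infty m(\lambda)^2\,\Psi(1/m(\lambda))\,d\lambda\\
&\le2DB^2\int_0^\infty\varphi(m(\lambda))^2\,d\lambda
\le2DB^2\|f\|_{\Gamma_p(w)}^2.\qedhere
\end{align*}
\end{proof}

It remains to connect $B$ with the constant of \cite{RS}.

\begin{prop}\label{compare} If $0<p<\infty$ and $2\le q<\infty$, then $B^2\le C_\omega\le3B^2$.
\end{prop}
\begin{proof} Let $z>1$ and $x=1/z$. The substitution $t\mapsto1/t$ shows that $\|\omega_z\|_{p/2,v}=\varphi(x)^2$.

For $y>z$, the function $h=(x/y)\chi_{(0,y)}$ satisfies $\int_0^th\le\min(x^2t,x)\le\int_0^t\omega_z$ for all $t>0$. Thus $h^{**}\le\omega_z^{**}$, and
\[
(x/y)U(y)^{2/q}=\|h\|_{q/2,u}\le\|\omega_z\|_{\Theta_{q/2}(u)}.
\]
This proves $B^2\le C_\omega$.

For the other inequality, assume $B<\infty$. Let $h^{**}\le\omega_z^{**}$ and put $n(s)=|\{h^*>s\}|$. Since $h^*\le\omega_z^{**}\le x^2$, $n$ vanishes on $[x^2,\infty)$. Also, $\int_0^\infty n=\int_0^\infty h^*\le\int_0^\infty\omega_z=2x$. By Lemma \ref{target} and (\ref{Psi}),
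\[
\|h^*\|_{q/2,u}\le B^2\frac{\varphi(x)^2}{x^2}\int_0^{x^2}(1+x\,n(s))\,ds\le3B^2\varphi(x)^2.
\]
Take the supremum over $h$, divide by $\varphi(x)^2$, and take the supremum over $z$.
\end{proof}

\begin{thm}\label{main} Let $0<p\le2\le q<\infty$. The following statements are equivalent.
\begin{enumerate}
\item\label{i} Every $T\in\mathcal T$ satisfies $\|Tf\|_{\Gamma_q(u)}\le C_T\|f\|_{\Gamma_p(w)}$, $f\in L^1_\mu$, for some $C_T<\infty$.
\item\label{ii} Inequality {\rm(\ref{GG})} holds for some $C<\infty$.
\item\label{iii} Inequality {\rm(\ref{GL})} holds for some $C<\infty$.
\item\label{iv} $C_\omega<\infty$.
\item\label{v} $B<\infty$.
\end{enumerate}
The best constant $C$ in either {\rm(\ref{GG})} or {\rm(\ref{GL})} satisfies
\[
\frac B\pi\le C\le\sqrt{10}\,B\quad\text{and}\quad\frac{\sqrt{C_\omega}}{\pi\sqrt3}\le C\le\sqrt{10\,C_\omega}.
\]
\end{thm}
\begin{proof} Statement (\ref{i}) includes (\ref{ii}), and (\ref{ii}) implies (\ref{iii}) with the same constant because $\hat f^*\le\hat f^{**}$. Theorem \ref{nec} shows that (\ref{iii}) implies (\ref{v}), with $B\le\pi C$. Proposition \ref{suff} shows that (\ref{v}) implies (\ref{i}), and for $D=5$ it gives $C\le\sqrt{10}\,B$. Proposition \ref{compare} gives the equivalence of (\ref{iv}) and (\ref{v}) and converts the first pair of estimates into the second.
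\end{proof}

Since $\pi\sqrt3<549$ and $\sqrt{10}<4$, and since $B=C_{xy}$ when $q=2$, Theorem \ref{main} contains Theorems 4.5, 4.6 and 4.7 of \cite{RS}, including their estimates of the best constant.

\section{Applications}\label{App}

The space $L\log L$ on the circle is $\Gamma_1(w)$ with $w=\chi_{(0,1)}$; see \cite[Chapter 4]{BS}. Theorem 5.1 of \cite{RS} gives a condition under which the Fourier coefficient map takes this space to $\Gamma_q(u)$ for $q\ge2$, and states its necessity for $q=2$. The explicit form of $B$ settles all $q\ge2$ at once.

\begin{thm} Let $2\le q<\infty$. The Fourier coefficient map is bounded from $L\log L$ to $\Gamma_q(u)$, or equivalently to $\Lambda_q(u)$, if and only if
\[
S=\sup_{y>1}\frac1{1+\log y}\bigg(\int_0^yu(t)\,dt\bigg)^{1/q}<\infty.
\]
\end{thm}
\begin{proof} Here $\varphi(1/z)=(1+\log z)/z$ for $z>1$, so
\[
B=\sup_{1<z<y}\frac{(z/y)^{1/2}U(y)^{1/q}}{1+\log z}.
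\]
Letting $z\to y$ shows that $S\le B$. For $1<z<y$,
\[
1+\log y\le(1+\log z)(1+\log(y/z))\le2(y/z)^{1/2}(1+\log z),
\]
so $B\le2S$. Apply Theorem \ref{main}.
\end{proof}

\end{document}
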